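\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ax}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\DeclareMathOperator*{\esssup}{ess \, sup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Classification and uniqueness of the minimisers in the $\infty$-elastica problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study curves in $\R^n$ whose weighted maximum curvature is least among all curves with the same length, end points, and end tangents. For $n \ge 3$, we give a necessary and sufficient condition for global minimality and use it to classify the minimisers. The weight need not be of bounded variation. For constant weights, the minimiser is unique up to isometry, and so are the shortest paths in the Markov-Dubins problem. The condition is not necessary for $n = 2$.
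\end{abstract}

\section{Introduction}

If the bending of a curve is measured by the $L^2$-norm of its curvature, one is led to Euler's elastica. The $L^\infty$-norm leads to the $\infty$-elastica problem, introduced by Moser \cite{Moser}. He found differential equations for the curves that play the role of critical points and classified their solutions. Many of these solutions are not minimisers. In this paper we determine exactly which of them are, in every dimension $n \ge 3$.

Let $n \ge 2$ and $\ell > 0$. Let $\alpha \colon [0, \ell] \to (0, \infty)$ be a measurable function such that $\alpha$ and $1/\alpha$ are bounded. Fix $a_1, a_2 \in \R^n$ and $T_1, T_2 \in S^{n-1}$, and write $d = a_2 - a_1$. We assume that $|d| < \ell$, as otherwise nothing but a line segment can be admissible. Let $\G$ be the (non-empty) set of all $\gamma \in W^{2,\infty}((0,\ell); \R^n)$ with $|\gamma'| \equiv 1$ and
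\[
\gamma(0) = a_1, \quad \gamma(\ell) = a_2, \quad \gamma'(0) = T_1, \quad \gamma'(\ell) = T_2.
\]
By a \emph{minimiser} we mean a global minimiser in $\G$ of
\[
\K_\alpha(\gamma) = \esssup_{[0,\ell]} \alpha |\gamma''|.
\]
For $\gamma \in \G$, we always write $T = \gamma'$ and $k = \K_\alpha(\gamma)$. Then $T$ is not constant and $k > 0$.

\begin{definition}[Stable multiplier] \label{def:multiplier}
A \emph{multiplier} of $\gamma \in \G$ is a pair $(g, \lambda)$, with $g \in W^{1,\infty}(0,\ell) \setminus \{0\}$, $g \ge 0$, and $\lambda \in \R^n$, such that
\begin{equation} \label{eqn:DE}
(pT')' + qT = \lambda
\end{equation}
weakly in $(0, \ell)$, where $p = \alpha g/k^2$ and $q = g/\alpha + \lambda \cdot T$. It is \emph{stable} if
\[
Q(\varphi) = \int_0^\ell \left(p (\varphi')^2 - q \varphi^2\right) ds
\]
is non-negative on the space $X$ of all scalar functions $\varphi \in W_0^{1,\infty}(0,\ell)$ with $\int_0^\ell \varphi \, ds = 0$.
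\end{definition}

Moser calls $\gamma$ an \emph{$\infty$-elastica} if there is a constant $C$ such that
\[
\K_\alpha(\gamma) \le \K_\alpha(\tilde\gamma) + C\|\tilde\gamma' - \gamma'\|_{L^2}^2 \quad \text{for all } \tilde\gamma \in \G.
\]
For weights of bounded variation, he proves that this is equivalent to the existence of a multiplier \cite[Theorem 2]{Moser}. (His system is \eqref{eqn:DE} split into components, with $|\lambda| = 1$.) He also shows that $q \le 0$ is sufficient, but not necessary, for a minimiser \cite[Theorem 3]{Moser}. Our first result closes this gap.

\begin{theorem}[Characterisation of minimisers] \label{thm:char}
Let $n \ge 3$. A curve $\gamma \in \G$ is a minimiser if, and only if, it has a stable multiplier. The minimum is attained. It depends on $\alpha$, $\ell$, and the inner products between $T_1$, $T_2$, and $d$, but not on $n$.
\end{theorem}

Stability can be read off from the shape of the curve. We need names for two kinds of curves that occur in the structure theorem \cite[Theorem 4]{Moser}.

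\begin{definition}[Spatial and axial curves] \label{def:types}
A curve $\gamma \in \G$ is \emph{spatial} if it is not planar and has a multiplier with $g > 0$ in $[0,\ell]$.

Let $\Ax$ be a line with unit direction vector $\lambda$. We call $\gamma$ \emph{axial}, with \emph{axis} $(\Ax, \lambda)$, if it meets $\Ax$ and if for every connected component $J$ of $[0,\ell] \setminus \gamma^{-1}(\Ax)$, there are a unit vector $e \perp \lambda$ and a Lipschitz function $\theta$ such that
\[
\gamma \in \Ax + (0,\infty) e, \quad T = \cos\theta \, \lambda + \sin\theta \, e, \quad \theta' = -k/\alpha \quad \text{in } J.
\]
These components are the \emph{arcs} of $\gamma$. A \emph{turning point} is a number $s \in (0,\ell)$ with $\gamma(s) \notin \Ax$ and $T(s) = \pm\lambda$.
\end{definition}

We say that a map $\Theta$ from $[0,\ell]$ into a vector space is \emph{skew} if
\[
\Theta(0), \quad \Theta(s), \quad \int_0^s \Theta \, d\sigma \quad \text{are linearly independent for all } s \in (0,\ell).
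\]
For $\Theta = T$, this means that the initial tangent line is skew to the tangent line at every interior point.

\begin{theorem}[Classification of minimisers] \label{thm:class}
Let $n \ge 3$. A curve $\gamma \in \G$ is a minimiser if, and only if, at least one of the following holds.
\begin{enumerate}[(i)]
\item \label{item:spatial} The curve is spatial and $T$ is skew.
\item \label{item:planar} The curve is planar, with $T' = kN/\alpha$ for a continuous unit normal $N$, and there is an affine function $h$, positive along $\gamma$, such that
\[
\Theta(s) = \left(T(s), \ N(s) \cdot \int_0^s \frac{T}{h(\gamma)^2} \, d\sigma\right)
\]
is skew.
\item \label{item:axial} The curve is axial, with an axis $(\Ax, \lambda)$ such that $T = -\lambda$ on every interval of positive length in $\gamma^{-1}(\Ax)$, and either
\begin{itemize}
\item there is no turning point, or
\item there is exactly one, the tangent lines at $a_1$ and $a_2$ meet $\Ax$ in points $z_1$ and $z_2$, and $\lambda \cdot (z_2 - z_1) \ge 0$. (Here $z_i = a_i$ if $a_i \in \Ax$.)
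\end{itemize}
\end{enumerate}
A spatial curve never satisfies \ref{item:planar} or \ref{item:axial}. A curve as in \ref{item:axial} consists of at most three arcs and two line segments.
\end{theorem}

For $\alpha \equiv 1$, spatial curves are called \emph{helicoidal arcs}, following Sussmann \cite{Sussmann}. The other cases then reduce to elementary inequalities. After a dilation, we may assume that $k = 1$.

\begin{theorem}[Constant weight] \label{thm:constant}
Let $n \ge 3$ and $\alpha \equiv 1$. A curve $\gamma \in \G$ with $k = 1$ is a minimiser if, and only if, it is of one of the following types.
\begin{description}
\item[(H)] A helicoidal arc whose initial tangent line is skew to the tangent line at every interior point.
\item[(CSC)] An arc of a unit circle, a line segment, and another arc of a unit circle, of lengths $a, b, c \ge 0$ respectively, such that either $\max\{a,c\} \le \pi$, or
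\[
\min\{a,c\} < \pi < \max\{a,c\} < 2\pi \quad \text{and} \quad \tan\frac a2 + b + \tan\frac c2 \le 0.
\]
\item[(CCC)] Three coplanar arcs of unit circles with alternating orientation, of lengths $a, b, c$, such that $0 \le a, c < b/2 < \pi$ and
\[
\frac{1 - \cos a}{\sin(b/2 - a)} + \frac{1 - \cos c}{\sin(b/2 - c)} \le 2 \sin\frac b2.
\]
\end{description}
\end{theorem}

Symmetric boundary data can have several minimisers. For constant weights, symmetry is the only cause of this.

\begin{theorem}[Uniqueness] \label{thm:unique}
Let $n \ge 3$ and let $\gamma, \tilde\gamma \in \G$ be minimisers. If $\alpha$ is constant, then $\tilde\gamma = \Phi \circ \gamma$ for an isometry $\Phi$ of $\R^n$. If in addition $T_1$, $T_2$, and $d$ are linearly independent, then $\tilde\gamma = \gamma$.

For a general weight, the first conclusion holds with one proviso: if $\gamma$ is axial and has an arc tangent to the axis at both ends, then it may be necessary to rotate this arc about the axis first.
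\end{theorem}

The dimension restriction in Theorem \ref{thm:char} cannot be removed (Example \ref{ex:plane}), and we do not classify the minimisers for $n = 2$. The proviso in Theorem \ref{thm:unique} cannot be removed either (Example \ref{ex:five}). Although minimisers have finitely many arcs for every weight, this is false for general $\infty$-elasticas once bounded variation is dropped (Example \ref{ex:infinite}).

The closest results after \cite{Moser} concern $\alpha \equiv 1$ and give necessary conditions. For $n = 2$, Kaya, Noakes, and Schrader \cite{KNS} show that a minimiser consists of at most three circular arcs and segments, possibly including a full loop; see also Patsko, Pyatko, and Fedotov \cite{PPF} for the corresponding reachable sets. For $n = 3$, Bae et al.\ \cite{Bae} show that every boundary point of the reachable set is attained by a curve of the form CSC or CCC or by a helicoidal arc, but they do not decide which of these curves reach the boundary. Gallagher and Moser \cite{GM} derive differential equations on Riemannian manifolds. The minimality of circular arcs of at most one turn goes back to Schmidt \cite{Schmidt}.

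The Markov-Dubins problem \cite{Dubins} asks for a shortest curve with given end points and end tangents and with curvature at most $1$. Sussmann \cite{Sussmann} showed that for $n = 3$, a solution is a helicoidal arc or of the form CSC or CCC, and Mittenhuber \cite{Mittenhuber} reduced higher dimensions to $n = 3$. We obtain the following refinement.

\begin{corollary}[Shortest paths] \label{cor:Dubins}
Let $n \ge 3$. Every solution of the Markov-Dubins problem is a line segment or one of the curves in Theorem \ref{thm:constant}. Any two solutions with the same boundary data are congruent, and they coincide if $T_1$, $T_2$, and $d$ are linearly independent.
\end{corollary}

The proofs exploit an additional dimension. As in \cite{Moser}, we approximate $\K_\alpha$ by integral functionals, but we minimise them in $\R^{n+1}$. The Euler-Lagrange equation confines the minimisers to three dimensions. So there is always an unused direction, and $Q$ arises as the second variation in this direction. Conversely, an exact identity shows that $Q \ge 0$ implies global minimality. The principle that stability in an unused direction gives global minimality is known for harmonic maps into spheres; see Ignat, Nguyen, Slastikov, and Zarnescu \cite{INSZ} and the earlier work of J\"ager and Kaul \cite{JK}. It is also known in semidefinite programming \cite{JBAS}, and a related lifting to higher dimensions appears in motion planning \cite{GAPT}. In our problem, the unused direction costs nothing, which makes the condition necessary as well. The sign of $Q$ is then determined with the classical methods of Jacobi and Picone, using the components of $T$ as explicit solutions.

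\section{Comparison and approximation} \label{sect:approx}

In this section we prove Theorem \ref{thm:char}. Let $B$ be the symmetric bilinear form belonging to $Q$. For vector-valued functions, we sum over the components. Let $\Sol$ be the space of all Lipschitz functions $\varphi$ on $[0,\ell]$ such that $(p\varphi')' + q\varphi$ is constant in the weak sense. If $Q \ge 0$ on $X$, then any $\varphi \in X$ with $Q(\varphi) = 0$ satisfies $B(\varphi, \cdot) = 0$ on $X$. Hence
\begin{equation} \label{eqn:null}
Q \ge 0 \text{ on } X, \quad \varphi \in X, \quad Q(\varphi) = 0 \quad \Longrightarrow \quad \varphi \in \Sol.
\end{equation}

Given a multiplier, we write $u = pT'$. By \eqref{eqn:DE}, this function is Lipschitz continuous. Differentiating $u \cdot T = 0$ gives $p|T'|^2 = q - \lambda \cdot T = g/\alpha$. Thus $\alpha|T'| = k$ almost everywhere in $\{g > 0\}$, and $|u| = g/k$.

\begin{lemma} \label{lem:comparison}
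If $\gamma \in \G$ has a multiplier $(g,\lambda)$, then it is an $\infty$-elastica. If the multiplier is stable, then $\gamma$ is a minimiser, and every minimiser $\tilde\gamma$ has a stable multiplier $(g, \tilde\lambda)$ with $\tilde\lambda \cdot \tilde\gamma' = \lambda \cdot T$.
\end{lemma}

\begin{proof}
Let $\tilde\gamma \in \G$ and $\tilde T = \tilde\gamma'$. The components of $\varphi = \tilde T - T$ belong to $X$, so $B(T, \varphi) = -\int_0^\ell \lambda \cdot \varphi \, ds = 0$. Hence $Q(\varphi) = Q(\tilde T) - Q(T)$. As $|\tilde T| = |T| = 1$, this means that
\begin{equation} \label{eqn:identity}
Q(\varphi) = \int_0^\ell p\left(|\tilde T'|^2 - |T'|^2\right) ds.
\end{equation}
The right-hand side equals
\[
\frac1{k^2} \int_0^\ell \frac g\alpha \left(\alpha^2 |\tilde T'|^2 - k^2\right) ds \le \frac{\K_\alpha(\tilde\gamma)^2 - k^2}{k^2} \int_0^\ell \frac g\alpha \, ds.
\]
Since $Q(\varphi) \ge -\|q\|_{L^\infty} \|\varphi\|_{L^2}^2$, the first statement follows. If the multiplier is stable, then $\K_\alpha(\tilde\gamma) \ge k$.

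Suppose that it is stable and $\K_\alpha(\tilde\gamma) = k$. Then $Q$ vanishes on every component of $\varphi$, and $p|\tilde T'|^2 = g/\alpha$ almost everywhere. By \eqref{eqn:null}, we have $(p\tilde T')' + q\tilde T = \tilde\lambda$ for some $\tilde\lambda \in \R^n$. Differentiating $p\tilde T' \cdot \tilde T = 0$ gives $q = g/\alpha + \tilde\lambda \cdot \tilde T$. So $(g, \tilde\lambda)$ is a multiplier of $\tilde\gamma$ with the same $p$ and $q$.
\end{proof}

It remains to find one curve with a stable multiplier. Let $n \ge 3$ and fix a three-dimensional subspace $V \subseteq \R^n$ containing $T_1$, $T_2$, and $d$. For $r \in \N$, we consider
\[
E_r(\tau) = \int_0^\ell \left(1 + \alpha^2|\tau'|^2\right)^r ds
\]
for $\tau \in W^{1,2r}((0,\ell); S^n)$, where $S^n \subseteq \R^n \times \R$, under the constraints
\begin{equation} \label{eqn:constraints}
\tau(0) = T_1, \quad \tau(\ell) = T_2, \quad \int_0^\ell \tau \, ds = d.
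\end{equation}

\begin{lemma} \label{lem:approx}
This problem has a Lipschitz continuous minimiser $\tau$ with values in $V$. There exists $\Lambda \in V$ such that the functions
\[
P = \alpha^2\left(1 + \alpha^2|\tau'|^2\right)^{r-1} \quad \text{and} \quad R = P|\tau'|^2 + \Lambda \cdot \tau
\]
satisfy $(P\tau')' + R\tau = \Lambda$ and $\int_0^\ell (P(\varphi')^2 - R\varphi^2) \, ds \ge 0$ for all $\varphi \in X$.
\end{lemma}

\begin{proof}
The direct method gives a minimiser $\tau$. For small $\xi \in W_0^{1,\infty}((0,\ell); \R^{n+1})$, let $\tau_\xi = (\tau + \xi)/|\tau + \xi|$. Then $E_r(\tau_\xi)$ and $G(\xi) = \int_0^\ell \tau_\xi \, ds$ are smooth functions of $\xi$, and
\[
DG(0)\xi = \int_0^\ell (\xi - (\xi \cdot \tau)\tau) \, ds.
\]
A vector orthogonal to the range of $DG(0)$ is parallel to $\tau(s)$ for every $s$. As $\tau$ is not constant, $DG(0)$ is surjective. By the Lagrange multiplier rule, there exists $\Lambda \in \R^{n+1}$ such that
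\[
F(\xi) = \frac{1}{2r} E_r(\tau_\xi) + \Lambda \cdot G(\xi)
\]
satisfies $DF(0) = 0$ and $D^2F(0) \ge 0$ on $\ker DG(0)$. The first condition is the equation $(P\tau')' + R\tau = \Lambda$. As $R \in L^1$, it follows that $U = P\tau'$ is absolutely continuous, and so $\tau'$ is bounded.

Let $W$ be a three-dimensional subspace containing $\tau(0)$, $U(0)$, and $\Lambda$. For $e \perp W$, the pair $(e \cdot \tau, e \cdot U)$ solves a homogeneous linear system with zero initial values. Hence $\tau$ takes values in $W$, and so $T_1, T_2, d \in W$. There is an orthogonal map that fixes these three vectors and takes $W$ to $V$. Thus we may assume that $W = V$.

Now let $e$ be a unit vector orthogonal to $V$ and let $\varphi \in X$. Then $\varphi e \in \ker DG(0)$, and
\[
\tau_{\epsilon\varphi e} = \frac{\tau + \epsilon\varphi e}{\sqrt{1 + \epsilon^2\varphi^2}}, \qquad |\tau_{\epsilon\varphi e}'|^2 = \frac{|\tau'|^2}{1 + \epsilon^2\varphi^2} + \frac{\epsilon^2(\varphi')^2}{(1 + \epsilon^2\varphi^2)^2}.
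\]
Therefore,
\[
F(\epsilon\varphi e) = F(0) + \frac{\epsilon^2}2 \int_0^\ell \left(P(\varphi')^2 - R\varphi^2\right) ds + O(\epsilon^3),
\]
which gives the inequality.
\end{proof}

\begin{proposition} \label{prop:existence}
There is a curve $\gamma \in \G$ in $a_1 + V$ that has a stable multiplier with $\lambda \in V$.
\end{proposition}

\begin{proof}
Let $k = \inf_\G \K_\alpha$. Take $\tau_r$ and $\Lambda_r$ from Lemma \ref{lem:approx} and set $\kappa_r = \alpha|\tau_r'|$. Comparison with the curves in $\G$ gives
\begin{equation} \label{eqn:energy}
\int_0^\ell (1 + \kappa_r^2)^r \, ds \le \ell(1 + k^2)^r.
\end{equation}
Hence $\|1 + \kappa_r^2\|_{L^m} \le \ell^{1/m}(1 + k^2)$ for $m \le r$. We pass to subsequences without comment. Then $\tau_r \to T$ uniformly and weakly in $W^{1,m}$ for every $m < \infty$, where $T$ satisfies \eqref{eqn:constraints} and $\alpha|T'| \le k$. So $T$ is the tangent field of a curve $\gamma \in \G$ with $\K_\alpha(\gamma) = k > 0$. By lower semicontinuity, the numbers $M_r = \|\kappa_r\|_{L^\infty}$ satisfy $\liminf_{r \to \infty} M_r \ge k$.

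Let $w_r = c_r(1 + \kappa_r^2)^{r-1}$ and $\lambda_r = c_r\Lambda_r$, where $c_r > 0$ is chosen such that $\|w_r\|_{L^\infty} + |\lambda_r| = 1$. We claim that
\begin{equation} \label{eqn:concentration}
w_r(\kappa_r^2 - k^2) \to 0 \quad \text{in } L^1(0,\ell).
\end{equation}
Let $\delta > 0$. As $w_r \le ((1 + \kappa_r^2)/(1 + M_r^2))^{r-1}$, we have $w_r \to 0$ uniformly on $\{\kappa_r^2 \le k^2 - \delta\}$. The measure of $\{\kappa_r^2 \ge k^2 + \delta\}$ tends to $0$ by \eqref{eqn:energy}, while $w_r(\kappa_r^2 - k^2)$ is bounded in $L^2$. The remaining set contributes at most $\delta\ell$ to the $L^1$-norm. This proves \eqref{eqn:concentration}.

Set $p_r = \alpha^2 w_r$, $q_r = w_r\kappa_r^2 + \lambda_r \cdot \tau_r$, and $u_r = p_r\tau_r'$. Then $u_r' + q_r\tau_r = \lambda_r$, so $u_r$ is bounded in $W^{1,2}$. We may assume that $u_r \to u$ uniformly and $\lambda_r \to \lambda$. Define $g = k|u|$. Since $|u_r| = \alpha w_r\kappa_r$, it follows from \eqref{eqn:concentration} that $w_r \to g/(k^2\alpha)$ in $L^1$, and hence in $L^2$. Thus $p_r \to p$ in $L^2$ and $q_r \to q$ in $L^1$, with $p$ and $q$ as in Definition \ref{def:multiplier}. Consequently, $u = pT'$ and \eqref{eqn:DE} holds. In particular, $u$ and $g$ are Lipschitz continuous. The inequality of Lemma \ref{lem:approx} passes to the limit and gives $Q \ge 0$ on $X$.

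Suppose finally that $g \equiv 0$. Then \eqref{eqn:DE} reads $(\lambda \cdot T)T = \lambda$, so $\lambda = 0$ and $\|w_r\|_{L^\infty} \to 1$. But $w_r$ is an increasing function of $\kappa_r$, so
\[
\|u_r\|_{L^\infty} \ge M_r \|w_r\|_{L^\infty} \inf\alpha.
\]
This contradicts the uniform convergence $u_r \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The equivalence and the existence of a minimiser follow from Lemma \ref{lem:comparison} and Proposition \ref{prop:existence}. Given boundary data in $\R^m$, $m \ge 3$, with the same inner products, there is a linear isometry from $V$ into $\R^m$ matching the data. It carries the curve of Proposition \ref{prop:existence} to a curve with a stable multiplier, which is a minimiser for the new data.
\end{proof}

\section{Analysis of the differential equation}

The next lemma is a version of \cite[Theorem 4]{Moser} for measurable weights. It also identifies the multipliers and the space $\Sol$. If $g > 0$ in $[0,\ell]$, then $1/p$ is bounded, so a function $\varphi \in \Sol$ is uniquely determined by $\varphi$ and $p\varphi'$ at one point and by the constant $(p\varphi')' + q\varphi$. In this case $\dim\Sol = 3$.

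\begin{lemma} \label{lem:types}
If $(g,\lambda)$ is a multiplier of $\gamma \in \G$, then one of the following holds.
\begin{enumerate}
\item \label{case:1} We have $g > 0$, the curve spans a three-dimensional affine space, and $\det(T, u, \lambda)$, taken in this space, is a non-zero constant. No subarc is planar, and the components of $T$ span $\Sol$.
\item \label{case:2} We have $g > 0$, the curve is planar with $T' = kN/\alpha$, and $g = h \circ \gamma$ for an affine function $h$. The components of the map $\Theta$ in Theorem \ref{thm:class} span $\Sol$.
\item \label{case:3} The function $g$ has a zero and $\lambda \ne 0$. If we divide the multiplier by $|\lambda|$, then $\gamma$ is axial with an axis $(\Ax,\lambda)$ and $g = k\dist(\gamma, \Ax)$.
\end{enumerate}
Conversely, for a planar curve with $T' = kN/\alpha$, every affine function $h$ that is positive along $\gamma$ arises from a multiplier in this way. So does every axis of an axial curve.
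\end{lemma}

\begin{proof}
Suppose that $g > 0$, and let $W$ be the span of $T(0)$, $u(0)$, and $\lambda$. For every $e \in \R^n$, the function $e \cdot T$ is the element of $\Sol$ with data $e \cdot T(0)$, $e \cdot u(0)$, and $e \cdot \lambda$. Hence $T$ takes values in $W$.

If $\dim W = 3$, then all data occur, so the components of $T$ span $\Sol$. The determinant is constant by \eqref{eqn:DE} and is non-zero at $0$. If $e \cdot T$ vanishes on an interval, then it vanishes identically and $e \perp W$. This is case \ref{case:1}.

Otherwise $\dim W = 2$. Then $N = u/|u|$ is continuous and $T' = kN/\alpha$. Let $\perp$ denote the rotation of $W$ by a right angle with $T^\perp = N$. As $u = gN/k$, equation \eqref{eqn:DE} is equivalent to $g' = k\lambda \cdot N = -k\lambda^\perp \cdot T$. This says that $g = h \circ \gamma$ for an affine function with gradient $-k\lambda^\perp$, and it also proves the converse statement for this case. Let $\Gamma(s) = \int_0^s g^{-2}T \, d\sigma$ and $\varphi = N \cdot \Gamma$. Then $p\varphi' = -gT \cdot \Gamma/k$ and
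\[
(p\varphi')' + q\varphi = \lambda^\perp \cdot \Gamma - \frac1{kg}.
\]
The derivative of the right-hand side is $g^{-2}(\lambda^\perp \cdot T + g'/k) = 0$. So $\varphi \in \Sol$, with data $0$, $0$, and $-1/(kg(0))$. Together with the two components of $T$, it gives a basis. This is case \ref{case:2}.

Now suppose that $g(s_0) = 0$. If $\lambda = 0$, then $|u'| = k|u|/\alpha$, which implies that $g \equiv 0$. So we may assume that $|\lambda| = 1$. Let $\Ax = \gamma(s_0) + \R\lambda$, let $Y$ be the component of $\gamma - \gamma(s_0)$ orthogonal to $\lambda$, and let $y = |Y| = \dist(\gamma,\Ax)$. Since $(T \wedge u)' = T \wedge \lambda$, we have
\begin{equation} \label{eqn:momentum}
T \wedge u = Y \wedge \lambda.
\end{equation}
Taking norms, we obtain $g = ky$. On a component of $\{y > 0\}$, equation \eqref{eqn:momentum} shows that $T$ is in the span of $Y$ and $\lambda$. Hence $Y' \in \R Y$, and $e = Y/y$ is constant. If we write $T = \cos\theta \, \lambda + \sin\theta \, e$, then \eqref{eqn:momentum} becomes $p\theta' = -y$, that is, $\theta' = -k/\alpha$. This is case \ref{case:3}.

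Conversely, let $\gamma$ be axial, define $Y$ and $y$ as above, and set $g = ky$. Then $pT' = (Y \cdot T)\lambda - (\lambda \cdot T)Y$, which is Lipschitz continuous. On an arc, it equals $y(\sin\theta \, \lambda - \cos\theta \, e)$. As $y' = \sin\theta$, its derivative there is $\lambda - (\cos\theta + ky/\alpha)T = \lambda - qT$. Almost everywhere in $\{y = 0\}$, we have $(pT')' = 0$ and $Y' = 0$, so $T = \pm\lambda$ and $qT = \lambda$. Thus \eqref{eqn:DE} holds.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}

We now decide which multipliers are stable. We begin with Jacobi's condition for the case $g > 0$.

\begin{lemma} \label{lem:Jacobi}
Suppose that $p > 0$ and that $p$, $1/p$, and $q$ are bounded. Let the components of $\Theta$ span $\Sol$. Then $Q \ge 0$ on $X$ if, and only if, $\Theta$ is skew.
\end{lemma}

\begin{proof}
The map $\Theta$ fails to be skew exactly if there are $s_0 \in (0,\ell)$ and $\varphi \in \Sol \setminus \{0\}$ with
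\begin{equation} \label{eqn:conjugate}
\varphi(0) = \varphi(s_0) = \int_0^{s_0} \varphi \, ds = 0.
\end{equation}
Suppose that this is the case and that $Q \ge 0$ on $X$. The function $\hat\varphi = 1_{[0,s_0]}\varphi$ belongs to $X$, and integration by parts gives $Q(\hat\varphi) = 0$. So $\hat\varphi \in \Sol$ by \eqref{eqn:null}. But an element of $\Sol$ that vanishes on an interval vanishes identically. Applied to $\hat\varphi$ and then to $\varphi$, this gives a contradiction.

For the converse, let $\mu(s)$ be the minimum of $Q(\varphi)$ over all $\varphi \in W_0^{1,2}(0,s)$, extended by $0$, with vanishing integral and $\|\varphi\|_{L^2} = 1$. The function $\mu$ is upper semicontinuous, as we see by rescaling the variable in a test function, and lower semicontinuous by weak compactness. It is positive for small $s$ by the Poincar\'e inequality. If $Q$ takes a negative value on $X$, then $\mu(\ell) < 0$, so $\mu(s_0) = 0$ for some $s_0 \in (0,\ell)$. By the Euler-Lagrange equation, a corresponding minimiser is the restriction to $[0,s_0]$ of a function $\varphi \in \Sol \setminus \{0\}$ satisfying \eqref{eqn:conjugate}.
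\end{proof}

If $g$ has zeros, we may use more test functions. Let $H$ be the space of all piecewise Lipschitz functions on $[0,\ell]$ that have finitely many jumps, all at zeros of $g$, and that vanish at each end point of $[0,\ell]$ where $g > 0$. We extend $Q$ and $B$ to piecewise Lipschitz functions by using the derivative away from the jumps.

\begin{lemma} \label{lem:test}
For a stable multiplier, $Q(\varphi) \ge 0$ for all $\varphi \in H$ with vanishing integral. In particular, there are no $\chi, \zeta \in H$ with
\[
Q(\chi) < 0, \quad Q(\zeta) = B(\chi,\zeta) = 0, \quad \text{and} \quad \int_0^\ell \zeta \, ds \ne 0.
\]
\end{lemma}

\begin{proof}
If $g(s_0) = 0$, then $p \le C|s - s_0|$. Let $\eta_m$ be $0$ for $|s - s_0| \le m^{-2}$, be $1$ for $|s - s_0| \ge m^{-1}$, and be affine in $\log|s - s_0|$ in between. Then $\int_0^\ell p(\eta_m')^2 \, ds \to 0$. We multiply $\varphi$ by finitely many such functions and correct the integral with a small multiple of a fixed function in $C_0^\infty(0,\ell)$. This gives $\varphi_m \in X$ with $Q(\varphi_m) \to Q(\varphi)$. For the second statement, choose $t$ such that $\chi - t\zeta$ has vanishing integral, and note that $Q(\chi - t\zeta) = Q(\chi)$.
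\end{proof}

We also use Picone's identity: wherever $v \ne 0$ and $(pv')' + qv = 0$,
\begin{equation} \label{eqn:Picone}
p(\varphi')^2 - q\varphi^2 = pv^2\left(\left(\frac\varphi v\right)'\right)^2 + \left(\frac{pv'\varphi^2}v\right)'.
\end{equation}

\begin{lemma} \label{lem:axial}
Let $\gamma$ be axial with axis $(\Ax,\lambda)$, and let $y = \dist(\gamma,\Ax)$. The multiplier $(ky, \lambda)$ is stable if, and only if, this axis satisfies the conditions in statement \ref{item:axial} of Theorem \ref{thm:class}.
\end{lemma}

\begin{proof}
\emph{Step 1: preparations.} On an arc, the function $v = \sin\theta = e \cdot T$ satisfies
\[
(pv')' + qv = 0, \quad pv' = -y\cos\theta, \quad y' = v.
\]
It has finitely many zeros there, and those in $(0,\ell)$ are the turning points. If $I$ is an interval with end points $s_- < s_+$ contained in an arc, we write $v_I = 1_I\sin\theta$. Then
\begin{equation} \label{eqn:parts}
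B(v_I,\varphi) = \bigl[-y\varphi\cos\theta\bigr]_{s_-}^{s_+} \quad \text{for } \varphi \in H.
\end{equation}

Call $I$ \emph{nodal} if $\sin\theta \ne 0$ in its interior and $y\sin\theta = 0$ at both end points. In this case $v_I \in H$, $Q(v_I) = 0$, and $\int_0^\ell v_I \, ds \ne 0$. Suppose that one end point $s_*$ of a nodal interval $I$ is a turning point. Choose a smooth function $\xi$ supported in a small neighbourhood of $s_*$ with $\xi(s_*) \ne 0$. Then $B(v_I,\xi) \ne 0$ by \eqref{eqn:parts}, so
\begin{equation} \label{eqn:negative}
Q(\chi) < 0 \quad \text{for } \chi = v_I + \epsilon\xi
\end{equation}
with a suitable $\epsilon \in \R$.

Every arc has at least one end on $\Ax$. If it contains a turning point, then there is a nodal interval running from this end to the nearest turning point. An arc with both ends on $\Ax$, which we call an \emph{inner} arc, contains a turning point at the maximum of $y$. Any other arc contains $0$ or $\ell$. So if there is at most one turning point, then there are at most three arcs, and $\gamma^{-1}(\Ax)$ consists of at most two intervals or points.

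\emph{Step 2: first necessary conditions.} Suppose that the multiplier is stable. On an interval in $\gamma^{-1}(\Ax)$, we have $p = 0$ and $q = \lambda \cdot T = \pm1$. Test functions supported there show that $T = -\lambda$.

Assume that there are two turning points. If two different arcs contain turning points, choose nodal intervals $I_1$ and $I_2$, one in each, as in Step 1. Otherwise, let $I_1$ run from the axis to the nearest turning point, and let $I_2$ run from there to the next one. In both cases, apply \eqref{eqn:negative} to $I_2$ at an end point not shared with $I_1$, and take $\zeta = v_{I_1}$. The supports of $\chi$ and $\zeta$ have at most one point in common, so we have a contradiction to Lemma \ref{lem:test}. Hence there is at most one turning point.

Suppose that there is one, so that we have a function $\chi$ as in \eqref{eqn:negative}. Assume that $y(0) > 0$ and $\sin\theta(0) = 0$, and let $J_1$ be the arc containing $0$. Then $\zeta = v_{J_1}$ belongs to $H$, it satisfies $B(\zeta,\cdot) = 0$ on $H$ by \eqref{eqn:parts}, and its integral is $-y(0) \ne 0$. This contradicts Lemma \ref{lem:test} again. The same applies at $\ell$. So the points $z_1$ and $z_2$ exist.

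From now on we assume the conditions obtained in this step, but not stability.

\emph{Step 3: a non-negative subspace.} We claim that $Q(\varphi) \ge 0$ for every $\varphi \in H$ that vanishes at the turning point, if there is one. The set $\gamma^{-1}(\Ax)$ contributes the integral of $\varphi^2$. We split the arcs at the turning point and integrate \eqref{eqn:Picone} over each piece. It suffices to check that
\[
\frac{pv'\varphi^2}{v} = -y\varphi^2\cot\theta
\]
tends to $0$ at each end $s_0$ of a piece. Near $s_0$, we have $|\sin\theta| \ge c|s - s_0|$ for some $c > 0$. If $y(s_0) > 0$, then $\varphi(s_0) = 0$, so $\varphi^2 = O(|s - s_0|^2)$. If $y(s_0) = 0$, then either $\sin\theta(s_0) \ne 0$ or $y = O(|s - s_0|^2)$. This proves the claim, and it proves the lemma if there is no turning point.

\emph{Step 4: one turning point.} Let $s_*$ be the turning point. Let $J_1$ and $J_2$ be the arcs containing $0$ and $\ell$, and define
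\[
\psi = \lambda \cdot T - \cot\theta(0) \, v_{J_1} - \cot\theta(\ell) \, v_{J_2},
\]
omitting a term if the corresponding arc does not exist. Then $\psi \in H$ and $\psi(s_*) = \pm1$. By \eqref{eqn:DE}, \eqref{eqn:parts}, and the fact that $u$ vanishes with $y$,
\[
B(\psi,\varphi) = -\int_0^\ell \varphi \, ds \quad \text{for all } \varphi \in H.
\]
Furthermore,
\[
D := \int_0^\ell \psi \, ds = \lambda \cdot d + y(0)\cot\theta(0) - y(\ell)\cot\theta(\ell) = \lambda \cdot (z_2 - z_1).
\]
In particular, $Q(\psi) = -D$.

Suppose that $D \ge 0$. Given $\varphi \in X$, choose $t$ such that $\varphi + t\psi$ vanishes at $s_*$. By Step 3, we have $0 \le Q(\varphi + t\psi) = Q(\varphi) - t^2D$, so the multiplier is stable.

Suppose that $D < 0$. Take $\chi$ from \eqref{eqn:negative} and let $t = D^{-1}\int_0^\ell \chi \, ds$. Then $\chi - t\psi$ has vanishing integral and $Q(\chi - t\psi) = Q(\chi) + t^2D < 0$. So the multiplier is not stable.
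\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorem \ref{thm:char}, we have a minimiser exactly if there is a stable multiplier. Lemma \ref{lem:types} lists all multipliers, and Lemmas \ref{lem:Jacobi} and \ref{lem:axial} show that the stable ones are those in statements \ref{item:spatial}--\ref{item:axial}. A spatial curve has no planar subarc, so it cannot satisfy \ref{item:planar} or \ref{item:axial}. The pieces were counted in Step 1 above.
\end{proof}

For spatial curves, we can also estimate when skewness is lost.

\begin{proposition} \label{prop:angle}
Let $\gamma$ be spatial, with multiplier $(g,\lambda)$. The projection of $T$ along $\lambda$ never vanishes and rotates strictly monotonically, through a total angle $\Delta$, say. If $\Delta \le \pi$, then $\gamma$ is a minimiser. If $\Delta > 2\pi$, then it is not.
\end{proposition}

\begin{proof}
Write the projection in polar coordinates $(\rho,\omega)$ with $\omega(0) = 0$. As $\det(T,u,\lambda)$ is a non-zero constant, we see that $\rho > 0$ and that $p\rho^2\omega'$ is a non-zero constant. The function $v = \rho\sin\omega$ solves $(pv')' + qv = 0$ and has simple zeros. If $\Delta \le \pi$, then it has none in $(0,\ell)$, and \eqref{eqn:Picone} gives stability.

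If $\Delta > 2\pi$, let $s_1 < s_2$ be its first two zeros in $(0,\ell)$. As in \eqref{eqn:negative}, we can perturb $1_{[s_1,s_2]}v$ near $s_2$ to obtain $\chi$ with $Q(\chi) < 0$. With $\zeta = 1_{[0,s_1]}v$, Lemma \ref{lem:test} shows that the multiplier is not stable. So $T$ is not skew by Lemma \ref{lem:Jacobi}, and $\gamma$ is not a minimiser by Theorem \ref{thm:class}.
\end{proof}

\section{Proof of Theorem \ref{thm:constant}} \label{sect:constant}

Let $\alpha \equiv 1$ and $k = 1$. Statement \ref{item:spatial} of Theorem \ref{thm:class} is (H). A curve as in statement \ref{item:planar} is a circular arc. Its length is at most $2\pi$, for otherwise $\varphi = N(0) \cdot T$ satisfies \eqref{eqn:conjugate} with $s_0 = 2\pi$. It is therefore of type (CSC) with $a = c = \ell/2$ and $b = 0$. It remains to show that the curves in statement \ref{item:axial} are exactly those of types (CSC) and (CCC).

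Consider an axial curve with at most one turning point and with $T = -\lambda$ on its segments. As $y' = \sin\theta = (\cos\theta)'$ on the arcs, the function $\lambda \cdot T - y$ is constant. Its value is taken by $\lambda \cdot T$ on the axis, and $y \not\equiv 0$. Hence
\[
y = \lambda \cdot T - \cos\vartheta \quad \text{for some } \vartheta \in (0,\pi].
\]
On each arc, we may take $\theta \in (-\vartheta,\vartheta)$, and a turning point corresponds to $\theta = 0$. An inner arc has length $2\vartheta$ and advances by $2\sin\vartheta$ along the axis.

Let $a, c \in [0,2\vartheta)$ be the lengths of the arcs containing $0$ and $\ell$, taken to be $0$ if there is no such arc. The first of them has $\theta(0) = a - \vartheta$. It contains a turning point exactly if $a > \vartheta$, and $z_1$ exists exactly if $a \ne \vartheta$. If this arc ends at the point $z \in \Ax$, then
\[
\lambda \cdot (z - z_1) = \sin\theta(0) + \sin\vartheta + (\cos\theta(0) - \cos\vartheta)\cot\theta(0) = -F_\vartheta(a),
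\]
where
\[
F_\vartheta(a) = \frac{1 - \cos a}{\sin(\vartheta - a)}, \qquad F_\vartheta(0) = 0.
\]
The last arc is similar. If there are $m \in \{0,1\}$ inner arcs and the segments have total length $L$, then
\begin{equation} \label{eqn:D}
\lambda \cdot (z_2 - z_1) = 2m\sin\vartheta - L - F_\vartheta(a) - F_\vartheta(c).
\end{equation}
Thus statement \ref{item:axial} holds for this axis exactly in the following cases:
\begin{itemize}
\item $m = 0$ and $a, c \le \vartheta$;
\item $m = 0$, $\min\{a,c\} < \vartheta < \max\{a,c\}$, and \eqref{eqn:D} is non-negative;
\item $m = 1$, $a, c < \vartheta$, and \eqref{eqn:D} is non-negative.
\end{itemize}

Suppose that $\vartheta = \pi$. Then $F_\pi(a) = \tan(a/2)$, and the first two cases are the conditions in (CSC) with $b = L$. Conversely, every curve of type (CSC) is axial with $\vartheta = \pi$, if the axis is the tangent line at the end of the first arc with reversed orientation. The third case forces $a = c = L = 0$. This is a full circle, which is of type (CSC) with $a = c = \pi$ and $b = 0$.

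Suppose that $\vartheta < \pi$. Then the curve meets the axis transversally. So there are no segments, and consecutive arcs lie in opposite half-planes. The third case is (CCC) with $b = 2\vartheta$. Conversely, every curve of type (CCC) is axial with respect to the chord of its middle arc. The first case is contained in (CSC) with $b = 0$, and so is the second unless $\max\{a,c\} > \pi$.

By symmetry, we are left with $m = 0$, $c < \vartheta < \pi < a < 2\vartheta$, and $F_\vartheta(a) + F_\vartheta(c) \le 0$. The last inequality means that $f(\vartheta) \ge 0$, where
\[
f(t) = (1 - \cos a)\sin(t - c) - (1 - \cos c)\sin(a - t).
\]
Let $t_0 = \max\{a/2, c\}$, so that $0 < t_0 < \vartheta < \pi$. Since
\[
\sin(\pi - t_0) f(\vartheta) = \sin(\pi - \vartheta) f(t_0) + \sin(\vartheta - t_0) f(\pi),
\]
we have $f(\pi) \ge 0$ or $f(t_0) \ge 0$. In the first case, $\tan(a/2) + \tan(c/2) \le 0$ and the curve is of type (CSC) with $b = 0$. In the second case, $c < a/2$, because otherwise $f(t_0) = -(1 - \cos c)\sin(a - c) < 0$. Then $f(a/2) \ge 0$ says that $F_{a/2}(c) \le 2\sin(a/2)$, so the curve is of type (CCC) with lengths $0, a, c$. This completes the proof.

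\section{Proof of Theorem \ref{thm:unique}}

By Theorem \ref{thm:char} and Lemma \ref{lem:comparison}, the two curves have stable multipliers $(g,\lambda)$ and $(g,\tilde\lambda)$ with the same $p$ and $q$ and with $\lambda \cdot T = \tilde\lambda \cdot \tilde T$. We look for a linear isometry $A$ with $\tilde T = AT$.

Suppose that $g > 0$. If both curves are planar, then both have signed curvature $k/\alpha$ for suitable orientations, so they are congruent. Otherwise, we may assume that $\gamma$ is spatial. Let $W$ be the three-dimensional span of the values of $T$. The components of $\tilde T$ belong to $\Sol$, so $\tilde T = AT$ for a linear map $A \colon W \to \R^n$. The vectors $AT$ and $Au = p\tilde T'$ are orthogonal and have the same lengths as $T$ and $u$. So the quadratic form $|Ax|^2 - |x|^2$ vanishes on the plane spanned by $T(s)$ and $u(s)$ for every $s$. These planes depend continuously on $s$ and are not constant, so there are infinitely many of them. A non-zero quadratic form on $W$ vanishes on at most two planes. Hence $A$ is an isometry.

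Suppose that $g$ has a zero. Then both curves are axial, with the same arcs in $[0,\ell]$. On an arc, we have $\lambda \cdot T = |\lambda|\cos\theta$ and $g' = k|\lambda|\sin\theta$. Hence $|\lambda| = |\tilde\lambda|$, and we may assume that both are $1$. It also follows that the two curves have the same functions $y$ and $\theta$ (modulo $2\pi$). Let $J_1$, $J_0$, and $J_2$ be the arc containing $0$, the inner arc, and the arc containing $\ell$, as far as they exist. Let $e_i$ and $\tilde e_i$ be the corresponding vectors from Definition \ref{def:types}. It suffices to show that $e_i \cdot e_j = \tilde e_i \cdot \tilde e_j$, for then there is an orthogonal map with $A\lambda = \tilde\lambda$ and $Ae_i = \tilde e_i$.

The number $\lambda \cdot d = \int_0^\ell \lambda \cdot T \, ds$ is the same for both curves. If $J_1$ and $J_2$ exist, then $e_1 \cdot e_2$ is determined by
\[
|d|^2 = (\lambda \cdot d)^2 + |y(\ell)e_2 - y(0)e_1|^2.
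\]
Suppose that $J_0$ exists and meets the axis transversally at one of its ends, say at the left end $s_0$. If $s_0 > 0$, then $J_1 = [0,s_0)$, and we have $e_0 = -e_1$ and $\tilde e_0 = -\tilde e_1$. If $s_0 = 0$, then there is no arc $J_1$; and if $J_2$ exists, then $e_0 \cdot e_2$ is determined by
\[
T_1 \cdot d = (\lambda \cdot d)\cos\theta(0) + y(\ell)\sin\theta(0) \, e_0 \cdot e_2.
\]

The remaining possibility is that $J_0$ is tangent to the axis at both ends. Then we choose $A$ for $\lambda$, $e_1$, and $e_2$ only, and we rotate the inner arc such that $e_0$ becomes $A^{-1}\tilde e_0$. If $\alpha$ is constant, this is the case $\vartheta = \pi$ and $m = 1$ of Section \ref{sect:constant}. The inner arc is then the whole curve, so the rotation is an isometry of $\gamma$.

Finally, let $\alpha$ be constant and let $T_1$, $T_2$, and $d$ be linearly independent. Take for $\gamma$ the minimiser from Proposition \ref{prop:existence}. Any isometry $\Phi$ with $\Phi \circ \gamma \in \G$ fixes $a_1 + V$ pointwise. So $\gamma$ is the only minimiser.

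\section{The Markov-Dubins problem}

Shortest paths of bounded curvature minimise $\K_1$ by \cite[Proposition 5]{Moser}. We include a short argument, which also gives the value of the minimum.

\begin{proof}[Proof of Corollary \ref{cor:Dubins}]
Let $\gamma$ be a shortest path, of length $\ell$. If $\ell = |d|$, there is nothing to prove. Otherwise, suppose that some $\hat\gamma \in \G$ has $\K_1(\hat\gamma) < 1$. As $\hat\gamma'$ is not constant, there exists $\xi \in C_0^\infty((0,\ell);\R^n)$ with $\int_0^\ell \hat\gamma' \cdot \xi' \, ds < 0$. For small $\epsilon > 0$, the curve $\hat\gamma + \epsilon\xi$ has length less than $\ell$, the same boundary data, and curvature at most $1$. This is impossible. So every shortest path is a minimiser in $\G$ with $k = 1$, and Theorems \ref{thm:constant} and \ref{thm:unique} apply.
\end{proof}

The converse is false: a curve in Theorem \ref{thm:constant} need not be a shortest path, as the data of Example \ref{ex:plane} show. We do not determine here which of them are.

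\section{Examples}

The first example decides the minimality of the helical $\infty$-elasticas in \cite{Moser}.

\begin{example}[Helices]
Let $\alpha \equiv 1$, $\omega \in (0,\pi/2)$, and
\[
T(s) = (\cos\omega\cos s, \, \cos\omega\sin s, \, \sin\omega).
\]
This curve is spatial, with $\lambda = (0,0,1)$ and $g = \cos^2\omega/\sin\omega$. We compute
\[
\left|\det\left(T(0), T(s), \int_0^s T \, d\sigma\right)\right| = 4\cos^2\omega\sin\omega \left|\sin\frac s2\left(\sin\frac s2 - \frac s2\cos\frac s2\right)\right|.
\]
The first positive zero is $2\pi$. So a helix is a minimiser if, and only if, it makes at most one full turn. In particular, the constant $2\pi$ in Proposition \ref{prop:angle} is optimal.
\end{example}

\begin{example}[Failure in the plane] \label{ex:plane}
Let $\alpha \equiv 1$, $T_1 = T_2$, and $d = \delta T_1$ with $0 < \delta < \ell$. We claim that every minimiser in $\R^3$ is of type (H). After a dilation, we have $k = 1$.

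Along a curve of type (CCC), the tangent turns by $b - a - c \in (0,2\pi)$, so $T_1 \ne T_2$. For type (CSC), the condition $T_1 = T_2$ implies that $\cos a = \cos c$, which leaves three cases. If $a = c = \pi$, then $T_1 \cdot d = -b \le 0$. If $a + c = 2\pi$ and $a \ne \pi$, then $b = 0$ and the arcs form a full circle, so $d = 0$. If $0 < a = c < \pi$, then the arcs are coplanar with opposite orientations and $T$ stays on one side of $T_1$, so $d$ is not parallel to $T_1$. This proves the claim.

For $n = 2$, a minimiser with the same data exists by the direct method. It has no stable multiplier, for otherwise Lemma \ref{lem:comparison} would make it a minimiser in $\R^3$. So Theorem \ref{thm:char} is false for $n = 2$, and for these data the minimum in the plane is strictly larger than in space.
\end{example}

\begin{example}[Five pieces] \label{ex:five}
Consider an axial curve in $\R^3$ made of a quarter circle of radius $1$, a segment of length $1$, an inner arc, another segment of length $1$, and another quarter circle of radius $1$, with $T = -\lambda$ on the segments. The inner arc consists of a quarter circle of radius $1$, a semicircle of radius $4$, and a quarter circle of radius $1$. Let $\alpha = 4$ on the semicircle and $\alpha = 1$ elsewhere, so that $k = 1$.

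There is one turning point, and $\lambda \cdot (z_2 - z_1) = 6 - 4 > 0$. So this is a minimiser, however the three arcs are rotated about the axis. If the first and the last arc are not coplanar, then $T_1$, $T_2$, and $d$ are linearly independent. Rotating the inner arc then gives infinitely many non-congruent minimisers.
\end{example}

\begin{example}[Infinitely many arcs] \label{ex:infinite}
Let $\vartheta_i = i^{-2}$ and
\[
\rho_i = \frac{1 - \cos\vartheta_i}{1 - \cos\vartheta_{i+1}} \in [1,16]
\]
for $i \in \N$. We construct a planar axial curve with arcs on alternating sides of the axis. On the $i$-th arc, $\theta$ decreases from $\vartheta_i$ to $0$ along a circle of radius $1$, and then from $0$ to $-\vartheta_{i+1}$ along a circle of radius $\rho_i$. The choice of $\rho_i$ brings the curve back to the axis, and the total length is finite. Let $\alpha$ be the radius of curvature. By Lemmas \ref{lem:types} and \ref{lem:comparison}, this curve is an $\infty$-elastica with infinitely many arcs. So the finiteness statement in \cite[Theorem 4]{Moser} does not extend to all bounded weights, whereas for minimisers it holds with at most three arcs.
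\end{example}

\end{document}
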